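# A short proof of the two-sided estimates for the Robin Green function

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Decio, Engelstein, Filoche, Mayboroda and Michetti proved sharp bounds for the Robin Green function of a one-sided NTA domain, uniformly in the Robin parameter. We give a short proof of their theorem in full generality, using only classical tools. Their multiscale iteration is replaced by a single absorption inequality, and their balance lemma by a Lax–Milgram estimate. The proof also shows that the ratio of the Robin and Dirichlet Green functions tends to 1, at a power rate, outside the boundary layer.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain. Write $D=\operatorname{diam}\Omega$, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega(x,r)=\Omega\cap B(x,r)$. Our assumptions are those of [1].

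* For $Q\in\partial\Omega$ and $0<r<D/10$ there is a *corkscrew point* $A_r(Q)\in\Omega(Q,r)$ with $\delta(A_r(Q))\ge r/M$.
* If $x,y\in\Omega$, $|x-y|<D/10$ and $|x-y|\le2^k\min(\delta(x),\delta(y))$ with $k\ge1$, then $x$ and $y$ are joined by a Harnack chain of at most $Mk$ balls.
* $\sigma$ is a doubling measure with support $\partial\Omega$, and for some $d>n-2$,
$$\sigma(B(Q,r))\ge c_d\,(r/s)^d\,\sigma(B(Q,s))\qquad(Q\in\partial\Omega,\ 0<s<r<D).\tag{1.1}$$
* $\mathbf A$ is a real, bounded, measurable, uniformly elliptic matrix, not necessarily symmetric.

Constants, including those implicit in $\lesssim$ and $\approx$, depend only on $n$ and the constants in these assumptions. They never depend on $D$ or on the Robin parameter $a\in(0,\infty)$.

Put $\mu=a\sigma$, $m=\mu(\partial\Omega)$, $W=W^{1,2}(\Omega)$, and
$$\mathcal E(u,\varphi)=\int_\Omega\mathbf A\nabla u\cdot\nabla\varphi,\qquad b(u,\varphi)=\mathcal E(u,\varphi)+\int u\varphi\,d\mu.$$
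The Robin Green function $G$ satisfies $b(G(\cdot,Y),\varphi)=\varphi(Y)$ for $\varphi\in C_c^\infty(\mathbb R^n)$. Let $G_D$ be the Dirichlet Green function.

For $X\in\Omega$ let $Q_X$ be a nearest boundary point, and define
$$I(Q,r)=r^{2-n}\mu(B(Q,r)),\qquad \rho_X=\sup\{r\in(0,D]: I(Q_X,r)\le1\}.$$
Given $X\ne Y$, let $r_X=\min(|X-Y|/10,\rho_X)$. Put $A_X=X$ if $\delta(X)\ge r_X$, and $A_X=A_{r_X}(Q_X)$ otherwise. Define $r_Y$ and $A_Y$ in the same way.

**Theorem 1** ([1, Theorem 1.1]). *Let $X\neq Y$ be points of $\Omega$.*

*(i) If $m\le D^{n-2}$, then $G(X,Y)\approx|X-Y|^{2-n}+1/m$.*

*(ii) If $m\ge D^{n-2}$ and $\delta(X),\delta(Y)\ge\kappa|X-Y|$ for some $\kappa>0$, then $G_D(X,Y)\le G(X,Y)\le C_\kappa G_D(X,Y)$.*

*(iii) If $m\ge D^{n-2}$, then $G(X,Y)\approx G_D(A_X,A_Y)$.*

In [1], part (i) is split into the cases $|X-Y|\ge m^{1/(n-2)}$ and $|X-Y|\le m^{1/(n-2)}$. We have corrected two misprints, in agreement with [1, Section 5]. The supremum defining $\rho_X$ must be restricted to $r\le D$, and the upper bound in (iii) carries a constant.

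### Previous work

Upper bounds for Robin Green functions appear in [3, 4, 5]. The two-sided bounds with sharp dependence on $a$ are due to [1], to which the recent survey [6] also refers. I know of no other proof.

The proof in [1] occupies Sections 2–5 of that paper. It imports a Harnack inequality at the boundary, a Carleson estimate and an oscillation estimate from [2]. Part (i) uses chains of balls avoiding the pole, oscillation estimates on annuli, and a "balance lemma" for the energy between level sets. Part (iii) rests on [1, Lemma 5.3], which extends a bound for $G/G_D$ to points twice as close to the boundary, at the cost of a factor $1+\eta$. That lemma is iterated, with scale-dependent parameters chosen to make the product of the losses converge.

### What is new

We replace that lemma and its iteration by the following inequality, which appears to be new. Write $I_X=I(Q_X,\delta(X))$.

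**Theorem 2.** *There are $C,\beta>0$ such that, for all $a>0$ and all $X\ne Y$ in $\Omega$,*
$$0\le G(X,Y)-G_D(X,Y)\le C\big(I_X^{-\beta}+I_Y^{-\beta}\big)\,G(X,Y).$$

The difference $G-G_D$ solves the Dirichlet problem with boundary values $G$. We estimate it against $G$, rather than against $G_D$. The maximum principle shows that each boundary ball contributes a small multiple of $G(X,Y)$, and these multiples form a geometric series. When $I_X$ and $I_Y$ are large, absorption gives $G\le2G_D$.

Theorem 2 also strengthens Theorem 1. If $m\ge D^{n-2}$, $t\ge1$, $\delta(X)\ge t\rho_X$ and $\delta(Y)\ge t\rho_Y$, then
$$1\le \frac{G(X,Y)}{G_D(X,Y)}\le1+Ct^{-\beta(d-n+2)}.\tag{1.2}$$

The second simplification is that the size of $G$ can be read off from its averages in both variables (Lemma 6). This removes the balance lemma, the annulus estimates and the chains avoiding the pole.

No lemma of [1] and none of the boundary regularity theory of [2] is used. Section 2 lists the classical inputs. Section 3 proves the local estimates we need, which are variants of estimates in [1, 2]. Sections 4–6 contain the new argument.

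## 2. Standard facts

We write $\langle f\rangle_E$ for the Lebesgue average over $E$ and $\langle f\rangle_{\mu,E}$ for the $\mu$-average. Put $2^*=2n/(n-2)$ and $\varepsilon=d-n+2>0$. In this section radii lie in $(0,4D]$, $x\in\overline\Omega$, and $P,Q\in\partial\Omega$.

A *solution* is an interior weak solution of $\operatorname{div}\mathbf A\nabla u=0$. A *test function in a ball $B$* is an element of $W$ vanishing outside a compact subset of $B$. It need not vanish on $\partial\Omega$.

We use the weak maximum principle and the inequalities of Caccioppoli and Harnack. We also use the interior weak Harnack inequality: $\langle w\rangle_B\lesssim\inf_Bw$ for supersolutions $w\ge0$ in $10B\subset\Omega$. See [7, Chapter 8].

**The index $I$.** By (1.1) and doubling, there is $C_0\ge1$ such that
$$I(Q,s)\le C_0(s/r)^\varepsilon I(Q,r)\quad\text{if }s\le r,\tag{2.1}$$
and
$$I(P,s)\approx I(Q,r)\quad\text{if }s\approx r\text{ and }|P-Q|\lesssim r.\tag{2.2}$$
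Hence $\rho_X>0$. By left continuity $I(Q_X,\rho_X)\le1$, so $I(Q_X,r_X)\le C_0$. If $m\le D^{n-2}$, then $\rho_X=D$. If $m\ge D^{n-2}$, then $I(Q_X,\rho_X)\approx1$ by doubling.

**Geometry.** The domain $\Omega$ is uniform [8], and $|\Omega(x,r)|\approx r^n$. After enlarging $M$, corkscrew points exist for all $r\le4D$. We call
$$E_r(Q)=B\big(A_r(Q),r/(10M)\big)$$
the *corkscrew ball*.

For a large constant $K\ge4$, Harnack chains along uniform curves show that a positive solution $u$ in $\Omega(Q,Kr)$ satisfies
$$u(y)\lesssim\Big(\frac r{\min(\delta(y),\delta(z))}\Big)^{\gamma}u(z)\qquad(y,z\in\Omega(Q,2r))\tag{2.3}$$
with a constant $\gamma>0$. The corkscrew condition makes $\partial\Omega$ porous, so its Assouad dimension is quantitatively less than $n$ [9]. Thus, for some $\alpha>0$,
$$\langle(r/\delta)^\alpha\rangle_{\Omega(Q,r)}\lesssim1.\tag{2.4}$$

**Sobolev and trace inequalities.** Restrictions of functions in $C_c^\infty(\mathbb R^n)$ are dense in $W$ [10]. For such $f$, put $\bar f=\langle f\rangle_{\Omega(x,r)}$. Chaining Poincaré inequalities along uniform curves gives the usual potential bound (cf. [11, Lemma 8.2.1]):
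$$|f(z)-\bar f|\lesssim\int_{\Omega(x,Kr)}\frac{|\nabla f(y)|}{|z-y|^{n-1}}\,dy\qquad(z\in\overline\Omega\cap B(x,r)).$$
It implies, for $f\in W$,
$$\|f-\bar f\|_{L^{2^*}(\Omega(x,r))}^2\lesssim\int_{\Omega(x,Kr)}|\nabla f|^2,\tag{2.5}$$
$$\langle|f-\bar f|^2\rangle_{\mu,B(x,r)}\lesssim r^{2-n}\int_{\Omega(x,Kr)}|\nabla f|^2\qquad(x\in\partial\Omega).\tag{2.6}$$
Indeed, (2.5) follows from the Hardy–Littlewood–Sobolev inequality. For (2.6), Cauchy–Schwarz gives
$$|f(z)-\bar f|^2\lesssim r^{\varepsilon/2}\int_{\Omega(x,Kr)}|\nabla f(y)|^2\,|z-y|^{\varepsilon/2-d}\,dy,$$
and by (1.1) and doubling the $\mu$-average of $|z-y|^{\varepsilon/2-d}$ over $z\in B(x,r)$ is $\lesssim r^{\varepsilon/2-d}$.

Taking $r=2D$ in (2.5) and (2.6) gives
$$\|f\|_{2^*}\lesssim\|\nabla f\|_2+D^{-1}\|f\|_2,\qquad\|f-\langle f\rangle_{\mu,\partial\Omega}\|_{2^*}\lesssim\|\nabla f\|_2.\tag{2.7}$$
In particular $b$ is bounded and coercive on $W$.

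Now let $f$ be a test function in $B(Q,2r)$, and let $s\le r$. Sum (2.6) over balls of radius $s$ centered at a maximal $s$-separated subset of $\partial\Omega\cap B(Q,2r)$. By (2.1) and (2.2),
$$\int f^2\,d\mu\lesssim(s/r)^\varepsilon I(Q,r)\int_\Omega\big(|\nabla f|^2+s^{-2}f^2\big).\tag{2.8}$$

**Green functions.** Both $G(\cdot,Y)$ and $G_D(\cdot,Y)$ are limits, as $s\to0$, of the Lax–Milgram solutions with source $\mathbf 1_{B(Y,s)}/|B(Y,s)|$. This is the Grüter–Widman construction [12], carried out for $G$ in [2, Theorem 5.6]. We use the following standard properties.

**(G1)** Both functions are nonnegative and lie in $W^{1,2}$ away from $Y$. Exchanging the variables amounts to transposing $\mathbf A$, so every estimate below holds in either variable. If $F\subset\Omega$ has positive measure, then $w_F(x)=\langle G(x,\cdot)\rangle_F$ belongs to $W$, and $b(w_F,\varphi)=\langle\varphi\rangle_F$ for all $\varphi\in W$.

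**(G2)** We have $G_D(X,Y)\lesssim|X-Y|^{2-n}$. If $\delta(X),\delta(Y)\ge\kappa|X-Y|$, then $G_D(X,Y)\ge c_\kappa|X-Y|^{2-n}$. This is [12, Theorem 1.1], combined with the interior weak Harnack inequality along a Harnack chain.

**(G3)** The difference $G(\cdot,Y)-G_D(\cdot,Y)$ lies in $W$ and is a nonnegative solution in all of $\Omega$. Indeed, the differences of the approximations are nonnegative solutions by the maximum principle, and Harnack's inequality lets us pass to the limit across $Y$.

**(G4)** Let $u=G(\cdot,Y)$. Then $b(u,\varphi)=0$ for all $\varphi\in W$ vanishing near $Y$. For $t>0$, the function $\min(u,t)$ lies in $W$ and satisfies $b(\min(u,t),\varphi)\ge0$ for $0\le\varphi\in W$. To see this, test with $\varphi\psi(u)$, where $\varphi$ is bounded and $\psi$ is a nonincreasing Lipschitz approximation of $\mathbf 1_{(-\infty,t]}$.

**(G5)** Let $h\in W$ be a solution. Suppose that $f\in C_c^\infty(\mathbb R^n)$ vanishes near $X$ and that $h\le f$ near $\partial\Omega$. Then
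$$h(X)\le-\mathcal E(f,G_D(X,\cdot)).$$
This is the maximum principle, since the right side is the value at $X$ of the variational Dirichlet solution with data $f$.

## 3. Local estimates

In this section $0<r\le2D$. The first two lemmas follow Moser [13]. The boundary term is absorbed as one absorbs a Schrödinger potential [14, 15].

**Lemma 3.** *Let $x\in\overline\Omega$. Assume either that $\theta=0$, or that $\theta=1$, $x\in\partial\Omega$ and $I(x,r)\le C_0$. Suppose that $0\le w\in W^{1,2}(\Omega(x,2r))$ satisfies $\mathcal E(w,\varphi)\le\theta\int w\varphi\,d\mu$ for all test functions $\varphi\ge0$ in $B(x,2r)$. Then, for every $p>0$,*
$$\operatorname*{ess\,sup}_{\Omega(x,r)}w\le C_p\,\langle w^p\rangle_{\Omega(x,2r)}^{1/p}.$$

*Proof.* Let $q\ge1$ and $\eta\in C_c^\infty(B(x,2r))$. Test with $\eta^2w^{2q-1}$, truncating the power as usual if $w$ is unbounded. This gives
$$\int_\Omega|\nabla(\eta w^q)|^2\lesssim\int_\Omega|\nabla\eta|^2w^{2q}+q\theta\int(\eta w^q)^2\,d\mu.$$
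If $\theta=1$, apply (2.8) to the last term with $s=cq^{-1/\varepsilon}r$ and $c$ small, and absorb the gradient. In both cases (2.7) gives
$$\|\eta w^q\|_{2^*}^2\lesssim q^{2/\varepsilon}\int_\Omega\big(|\nabla\eta|^2+r^{-2}\eta^2\big)w^{2q}.$$
This is the standard input for Moser's iteration. Taking $q=(2^*/2)^k$ and shrinking cutoffs gives the case $p=2$, and the usual interpolation gives all $p>0$; see [16, proof of Theorem 4.1]. ∎

**Lemma 4.** *Let $Q\in\partial\Omega$, $\theta\in\{0,1\}$ and $\theta I(Q,r)\le C_0$. Suppose that $w\in W$ has positive infimum and satisfies $\mathcal E(w,\varphi)+\theta\int w\varphi\,d\mu\ge0$ for all test functions $\varphi\ge0$ in $B(Q,4Kr)$. Then, almost everywhere in $\Omega(Q,r)$,*
$$\log w\ge\max\big(\langle\log w\rangle_{E_r(Q)},\ \langle\log w\rangle_{\mu,B(Q,r)}\big)-C.$$

*Proof.* Let $f=\log w$. For bounded test functions $\varphi\ge0$,
$$-\theta\int\varphi\,d\mu\le\mathcal E(w,\varphi/w)=\mathcal E(f,\varphi)-\int_\Omega\varphi\,\mathbf A\nabla f\cdot\nabla f.\tag{3.1}$$
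Take $\varphi=\eta^2$, where $\eta$ is a standard cutoff in $B(Q,4Kr)$ equal to 1 on $B(Q,2Kr)$. The identity in (3.1) and Young's inequality give
$$\mathcal E(w,\eta^2/w)+c\int_\Omega\eta^2|\nabla f|^2\le Cr^{n-2}.\tag{3.2}$$
Since $\theta\int\eta^2d\mu\lesssim r^{n-2}$, we get $\int_{\Omega(Q,2Kr)}|\nabla f|^2\lesssim r^{n-2}$.

Put $\bar f=\langle f\rangle_{\Omega(Q,2r)}$. By (2.5) and (2.6), we have $\langle|f-\bar f|^2\rangle_{\Omega(Q,2r)}\lesssim1$, and both averages in the statement are within $C$ of $\bar f$.

By (3.1), $\mathcal E(\bar f-f,\varphi)\le\theta\int\varphi\,d\mu$. Truncating as in (G4), we see that $v=\max(1,\bar f-f)$ satisfies
$$\mathcal E(v,\varphi)\le\theta\int\varphi\,d\mu\le\theta\int v\varphi\,d\mu.$$
Lemma 3 with $p=2$ gives $v\le C$ on $\Omega(Q,r)$. Hence $f\ge\bar f-C$ there. ∎

**Lemma 5.** *Let $u=G(\cdot,Y)$ and $Q\in\partial\Omega$.*

*(a) If $I(Q,r)\le C_0$, then $\inf_{\Omega(Q,r)}u\gtrsim\langle u\rangle_{E_r(Q)}$, wherever the pole $Y$ lies.*

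*(b) If $|Y-Q|>Kr$, then $\sup_{\Omega(Q,r)}u\lesssim u(A_r(Q))$. The same holds for $G_D(\cdot,Y)$.*

*(c) There is a constant $\beta>0$ such that, if $|Y-Q|>Kr$, then*
$$\limsup_{x\to Q}u(x)\lesssim I(Q,r)^{-\beta}\sup_{\Omega(Q,r)}u.$$

*Proof.* (a) By (G4), Lemma 4 applies with $\theta=1$ to $w=\min(u,t)+1/t$. Together with the interior weak Harnack inequality, it gives
$$\inf_{\Omega(Q,r)}w\gtrsim\inf_{E_r(Q)}w\gtrsim\langle w\rangle_{E_r(Q)}.$$
Let $t\to\infty$.

(b) We combine Harnack chains with a mean value inequality, in the spirit of [17]. By (2.3), $u\lesssim(r/\delta)^\gamma u(A_r(Q))$ on $\Omega(Q,2r)$. Also $\mathcal E(u,\varphi)=-\int u\varphi\,d\mu\le0$ for test functions $\varphi\ge0$ in $B(Q,2r)$. Apply Lemma 3 with $\theta=0$ and $p=\alpha/\gamma$, and then (2.4).

The same argument works for $G_D(\cdot,Y)$, because the test functions in the proof of Lemma 3 then lie in $W_0^{1,2}(\Omega)$.

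(c) Let $S(s)=\sup_{\Omega(Q,s)}u$, which is finite for $s\le r$ by (b). We claim that, for a constant $c\in(0,1)$,
$$S(s)\le(1-c)\,S(4Ks)\qquad\text{if }4Ks\le r\text{ and }I(Q,s)\ge1.\tag{3.3}$$
Normalize $u$ so that $S(4Ks)=1$, and put $w=1+\tau-\min(u,1)$ with $\tau>0$. For test functions $\varphi\ge0$ in $B(Q,4Ks)$,
$$\mathcal E(w,\varphi)=\int u\varphi\,d\mu\ge0.$$
On this ball $\log(1/w)\le(1-w)/w\le u/w$. So (3.2), at scale $s$, gives
$$\int_{B(Q,s)}\log(1/w)\,d\mu\le\int\eta^2\,\frac uw\,d\mu=\mathcal E(w,\eta^2/w)\le Cs^{n-2}\le C\mu(B(Q,s)).$$
Lemma 4 with $\theta=0$ now gives $w\ge c$ on $\Omega(Q,s)$. Letting $\tau\to0$ proves (3.3).

By doubling, $I(Q,(4K)^{-j}r)\ge C_1^{-j}I(Q,r)$ for a constant $C_1>1$. Thus (3.3) applies with $s=(4K)^{-j}r$ whenever $1\le j\le\log I(Q,r)/\log C_1$. This proves (c), with $\beta$ defined by $C_1^{-\beta}=1-c$. ∎

## 4. Proof of Theorem 2

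Let $u=G(\cdot,Y)$ and $h=u-G_D(\cdot,Y)$. By (G3), $h\in W$ is a solution and $0\le h\le u$.

For $Q\in\partial\Omega$ put $\ell(Q)=\min(|Q-X|,|Q-Y|)$. By compactness and Vitali's lemma, we can cover $\partial\Omega$ by finitely many balls
$$B_j=B(Q_j,r_j),\qquad Q_j\in\partial\Omega,\qquad r_j=\frac{\ell(Q_j)}{10K},$$
such that the balls $\frac13B_j$ are disjoint. Let $A_j=A_{4r_j}(Q_j)$, $E_j=E_{4r_j}(Q_j)$ and $I_j=I(Q_j,r_j)$. Neither $X$ nor $Y$ lies in $10KB_j$.

**Step 1: bound $h$ by its boundary values.** Let $P\in\partial\Omega\cap B_j$. Apply Lemma 5(c) at $(P,r_j)$, Lemma 5(b) at $(Q_j,4r_j)$, and (2.2). For a large constant $C$ we get
$$\limsup_{x\to P}u(x)<k_j:=CI_j^{-\beta}u(A_j).$$
Choose $0\le\varphi_j\in C_c^\infty(2B_j)$ with $\varphi_j=1$ on $B_j$ and $|\nabla\varphi_j|\lesssim1/r_j$. Then $h\le u\le\sum_jk_j\varphi_j$ near $\partial\Omega$.

Let $g=G_D(X,\cdot)$. As in the classical estimate for harmonic measure [18], Cauchy–Schwarz, Caccioppoli's inequality and Lemma 5(b) give
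$$|\mathcal E(\varphi_j,g)|\lesssim r_j^{n-2}\sup_{\Omega\cap4B_j}g\lesssim r_j^{n-2}G_D(X,A_j).$$
By (G5),
$$h(X)\lesssim\sum_jI_j^{-\beta}\;r_j^{n-2}G_D(X,A_j)\,u(A_j).\tag{4.1}$$

**Step 2: compare each term with $u(X)$.** On the sphere $\partial E_j$ we have $r_j^{n-2}G_D(\cdot,A_j)\lesssim1$ by (G2), and $u(A_j)\lesssim u$ by Harnack's inequality.

In $\Omega\setminus\overline{E_j}$, the function $G_D(\cdot,A_j)$ is a solution with zero Dirichlet data on $\partial\Omega$, while $\min(u,t)$ is a nonnegative supersolution. The maximum principle, with $t$ large, therefore gives
$$r_j^{n-2}G_D(X,A_j)\,u(A_j)\lesssim u(X).\tag{4.2}$$

**Step 3: sum.** Fix $k\ge0$ and consider those $j$ for which
$$\ell(Q_j)=|Q_j-X|\in[2^k\delta(X),2^{k+1}\delta(X)).$$
There are at most $C$ of them, because the disjoint balls $\frac13B_j$ have radius $\approx2^k\delta(X)$ and lie in $B(X,2^{k+2}\delta(X))$. For each of them $|Q_j-Q_X|\le2\ell(Q_j)$, so (2.2) and (2.1) give
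$$I_j\approx I(Q_X,\ell(Q_j))\gtrsim2^{k\varepsilon}I_X.$$
The indices with $\ell(Q_j)=|Q_j-Y|$ are treated in the same way. Summing over $k$, we obtain
$$\sum_jI_j^{-\beta}\lesssim I_X^{-\beta}+I_Y^{-\beta}.$$
Together with (4.1) and (4.2), this proves Theorem 2. ∎

## 5. The size of $G$

**Lemma 6.** *For all $a>0$ we have $G(X,Y)\lesssim|X-Y|^{2-n}+1/m$. If $m\le D^{n-2}$, then also $G(X,Y)\gtrsim1/m$.*

*Proof.* Let $r=|X-Y|/10$, $E=\Omega(X,2r)$, $F=\Omega(Y,2r)$ and $T=r^{2-n}+1/m$. By Hölder's inequality and (2.7), every $\varphi\in W$ satisfies
$$|\langle\varphi\rangle_E|+|\langle\varphi\rangle_F|\lesssim r^{1-n/2}\|\nabla\varphi\|_2+|\langle\varphi\rangle_{\mu,\partial\Omega}|\lesssim\sqrt{T\,b(\varphi,\varphi)}.$$
Take $\varphi=w_F$ from (G1). Since $b(w_F,w_F)=\langle w_F\rangle_F$, we get first $b(w_F,w_F)\lesssim T$, and then $\langle w_F\rangle_E\lesssim T$. Lemma 3 with $\theta=0$ and $p=1$, applied in each variable, gives
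$$G(X,Y)\lesssim\langle G\rangle_{E\times F}=\langle w_F\rangle_E\lesssim T.$$

Now suppose $m\le D^{n-2}$, and fix $Q\in\partial\Omega$. Then $I(Q,2D)\le1$ and $\Omega(Q,2D)=\Omega$. Let $B=E_{2D}(Q)$, and note that $\int w_B\,d\mu=b(w_B,1)=1$. Lemma 5(a) in each variable, followed by Cauchy–Schwarz, gives
$$G(X,Y)\gtrsim\langle G\rangle_{B\times B}=b(w_B,w_B)\ge\int w_B^2\,d\mu\ge\frac1m.\qquad∎$$

## 6. Proof of Theorem 1

Let $R=|X-Y|$. By construction $|A_X-X|\le R/5$ and $\delta(A_X)\ge r_X/M$, and likewise for $Y$. Hence $|A_X-A_Y|\approx R$, and (G2) gives
$$G_D(A_X,A_Y)\gtrsim R^{2-n}\qquad\text{whenever }\delta(A_X),\delta(A_Y)\gtrsim R.\tag{6.1}$$

**A lower bound for all $a$.** We have
$$G(X,Y)\gtrsim G(A_X,Y)\gtrsim G(A_X,A_Y)\ge G_D(A_X,A_Y).\tag{6.2}$$
The first inequality is trivial if $A_X=X$. Otherwise $X\in\Omega(Q_X,r_X)$ and $I(Q_X,r_X)\le C_0$. We then apply Lemma 5(a), followed by Harnack's inequality on the corkscrew ball, which is far from the pole. The second inequality is the same argument in the other variable, and the third is (G3).

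**Part (i).** Here $\rho_X=\rho_Y=D$, so $r_X=r_Y=R/10$. By (6.1) and (6.2), $G(X,Y)\gtrsim R^{2-n}$. Lemma 6 gives the rest.

From now on $m\ge D^{n-2}$. Then $1/m\le R^{2-n}$, and Lemma 6 gives
$$G(X,Y)\lesssim R^{2-n}.\tag{6.3}$$

**Part (ii).** This follows from (6.3), (G2) and (G3).

**Part (iii).** By (6.2), only the upper bound remains. For $\lambda\ge1$, to be fixed in the first case, we distinguish two cases.

*Case 1: $R>10K\lambda\max(\rho_X,\rho_Y)$.* Then $r_X=\rho_X$ and $r_Y=\rho_Y$. Put $X'=X$ if $\delta(X)\ge\lambda\rho_X$, and $X'=A_{\lambda\rho_X}(Q_X)$ otherwise. Define $Y'$ likewise.

Since $I(Q_X,\rho_X)\approx I(Q_Y,\rho_Y)\approx1$, (2.1) and (2.2) give $I_{X'},I_{Y'}\ge c\lambda^\varepsilon$, with $c$ independent of $\lambda$. Fix $\lambda$ so large that Theorem 2 yields $G(X',Y')\le2G_D(X',Y')$. Then
$$G(X,Y)\lesssim G(X',Y')\le2G_D(X',Y')\lesssim G_D(A_X,A_Y).$$
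The first inequality is Lemma 5(b) in each variable, and the last is (2.3) in each variable.

To check that these apply, note that if $\delta(X)\ge\lambda\rho_X$, then $X=X'=A_X$ and the first variable does not move. Otherwise $X$, $X'$ and $A_X$ all lie in $\Omega(Q_X,\lambda\rho_X)$, and $\delta(X'),\delta(A_X)\ge\rho_X/M$. Moreover $Y$, $Y'$ and $A_Y$ are at distance at least $R-3\lambda\max(\rho_X,\rho_Y)>K\lambda\rho_X$ from $Q_X$. The same holds with $X$ and $Y$ exchanged.

*Case 2: $R\le10K\lambda\max(\rho_X,\rho_Y)$.* By (6.1) and (6.3), it suffices to show that $\delta(A_X),\delta(A_Y)\gtrsim R$. By symmetry we may assume $\rho_X\gtrsim R$, so $\delta(A_X)\gtrsim R$.

If $\delta(Y)\ge R$, then $A_Y=Y$ and we are done. Otherwise $|Q_X-Q_Y|\le4R$, so
$$I(Q_Y,R)\approx I(Q_X,R)\lesssim1\approx I(Q_Y,\rho_Y).$$
By (2.1) this forces $\rho_Y\gtrsim R$, and hence $\delta(A_Y)\gtrsim R$. Theorem 1 is proved. ∎

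Finally, under the hypotheses of (1.2) we have $I_X,I_Y\gtrsim t^\varepsilon$, $A_X=X$ and $A_Y=Y$. Theorem 2 and part (iii) give $G-G_D\lesssim t^{-\beta\varepsilon}G\lesssim t^{-\beta\varepsilon}G_D$ at $(X,Y)$, which is (1.2).

## References

1. G. David, S. Decio, M. Engelstein, M. Filoche, S. Mayboroda, M. Michetti, *Robin Green function estimates and a model of mammalian lungs*, arXiv:2507.13168.
2. G. David, S. Decio, M. Engelstein, S. Mayboroda, M. Michetti, *Dimension and structure of the Robin harmonic measure on rough domains*, arXiv:2410.23914.
3. F. Gesztesy, M. Mitrea, R. Nichols, *Heat kernel bounds for elliptic partial differential operators in divergence form with Robin-type boundary conditions*, arXiv:1210.0667.
4. J. Choi, S. Kim, *Green's functions for elliptic and parabolic systems with Robin-type boundary conditions*, arXiv:1404.2418.
5. J. Wang, D. Yang, S. Yang, *Robin problems of elliptic equations on rough domains: Hölder regularity, Green's functions, and harmonic measures*, arXiv:2509.23073.
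6. M. Engelstein, M. Filoche, S. Mayboroda, *What is… Robin harmonic measure?*, arXiv:2605.07436.
7. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
8. F. Gehring, B. Osgood, *Uniform domains and the quasi-hyperbolic metric*, J. Analyse Math. 36 (1979).
9. J. Luukkainen, *Assouad dimension: antifractal metrization, porous sets, and homogeneous measures*, J. Korean Math. Soc. 35 (1998).
10. P. Jones, *Quasiconformal mappings and extendability of functions in Sobolev spaces*, Acta Math. 147 (1981).
11. L. Diening, P. Harjulehto, P. Hästö, M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Springer, 2011.
12. M. Grüter, K.-O. Widman, *The Green function for uniformly elliptic equations*, Manuscripta Math. 37 (1982).
13. J. Moser, *A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations*, Comm. Pure Appl. Math. 13 (1960).
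14. F. Chiarenza, E. Fabes, N. Garofalo, *Harnack's inequality for Schrödinger operators and the continuity of solutions*, Proc. Amer. Math. Soc. 98 (1986).
15. Z. Shen, *On fundamental solutions of generalized Schrödinger operators*, J. Funct. Anal. 167 (1999).
16. Q. Han, F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., Courant Lecture Notes 1, 2011.
17. H. Aikawa, K. Hirata, T. Lundh, *Martin boundary points of a John domain and unions of convex sets*, J. Math. Soc. Japan 58 (2006).
18. L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981).
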